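\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[Expander subgraphs of large girth]{Expander subgraphs of large girth via percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Fraczyk and Kun proved that a graph of maximum degree $\Delta$ with few short cycles through each vertex has a spanning subgraph of large girth in which every set $S$ keeps a fixed share of its boundary, up to an error $(2\log\Delta+4)|S|$. We give a short, self-contained proof that also reduces the error to $|S|$. The main step compares the probability that $S$ loses too much of its boundary with the probability that $S$ is a percolation cluster.
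\end{abstract}

\maketitle

\section{Introduction}

Deleting edges from a graph helps its girth and hurts its expansion. Benjamini, Fraczyk and Kun \cite{BFK} conjectured that every bounded degree expander nevertheless has a spanning expander subgraph whose girth is at least a constant times its diameter. They proved this for graphs with a large spectral gap, as a consequence of a general theorem on graphs with few short cycles. In this note we give a simpler proof of both results. The maximum degree plays no part in our proof of the general theorem, and so the statements we obtain, Theorems \ref{main} and \ref{spectral}, are stronger than the original ones.

\subsection{Main results.}
Graphs are finite and simple, and logarithms are natural. For $S\subseteq V(G)$ we write $G[S]$ for the induced subgraph and $\partial_G S$ for the set of edges with exactly one end in $S$. The Cheeger constant $h(G)$ is the minimum of $|\partial_G S|/|S|$ over $0<|S|\le |V(G)|/2$. Cycles are counted as subgraphs. Here is the theorem that we reprove.

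\begin{theorem}[{\cite[Theorem 1.2]{BFK}}]\label{old}
Let $\Delta,g$ be positive integers and $0<\delta\le\Delta$. Suppose that $G$ has maximum degree at most $\Delta$ and that, for each $k\le g$, no vertex lies on more than $(\frac{\Delta}{8\delta})^k$ cycles of length $k$. Then some spanning subgraph $H$ of girth at least $g$ satisfies
\[|\partial_H S|\ge \frac{\delta}{2\Delta}|\partial_G S|-(2\log\Delta+4)|S|\qquad\text{for all }S\subseteq V(G).\]
\end{theorem}

We prove it in the following form.

\begin{theorem}\label{main}
Let $g$ be a positive integer and $0<p\le 1$. Suppose that, for each $k<g$, no vertex of $G$ lies on more than $(4p)^{-k}$ cycles of length $k$. Then some spanning subgraph $H$ of girth at least $g$ satisfies
\begin{equation}\label{goal}
|\partial_H S|\ge \frac p4|\partial_G S|-|S|\qquad\text{for all }S\subseteq V(G).
\end{equation}
\end{theorem}

To get Theorem \ref{old}, put $p=2\delta/\Delta$ if $\delta\le\Delta/2$. If $\delta>\Delta/2$, then $G$ has no cycle of length at most $g$, and we take $H=G$.\footnote{The bound $\delta\le\Delta$ is implicit in \cite{BFK}, where $\delta/\Delta$ is used as a probability. Nothing is lost by it. Since $|\partial_G S|\le\Delta|S|$, the choice $H=G$ works up to $\delta=2\Delta+4\log\Delta+8$. For larger $\delta$ the conclusion fails at the centre of a star with $\Delta$ leaves.} The same substitution shows that the following immediate consequence contains \cite[Corollary 1.3]{BFK}.

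\begin{corollary}
If $h(G)\ge 8/p$ in Theorem \ref{main}, then $h(H)\ge\frac p8 h(G)$.
\end{corollary}

As in \cite{BFK}, a spectral gap supplies both the bound on cycles and the expansion. Let $0=\lambda_1\le\lambda_2\le\dots\le\lambda_n$ be the eigenvalues of the Laplacian $\mathcal L=\mathcal D-\mathcal A$ of $G$, where $\mathcal D$ is the diagonal matrix of degrees and $\mathcal A$ is the adjacency matrix.

\begin{theorem}\label{spectral}
Let $\Delta\ge1$ and $g\ge 3$ be integers, and let $0<\mu\le\Delta$. Suppose that $G$ has $n\ge2$ vertices and maximum degree at most $\Delta$, that $\lambda_2\ge\Delta-\mu$, and that $n\ge(\Delta/\mu)^g$. Then some spanning subgraph $H$ of girth at least $g$ satisfies
\[h(H)\ge\frac{\lambda_2}{64\mu}-1.\]
\end{theorem}

\begin{remark}
Theorem 1.4 of \cite{BFK} is this bound for $\mu=\Delta-\lambda_2>0$, with $2\log\Delta+4$ in place of $1$. It assumes that $\mu\le\Delta/(16(\log\Delta+2))$ and that $n\ge(\Delta/\mu)^{k+1}$ for $0\le k\le\max\{g,8\log\Delta\}$. These assumptions force $\Delta\ge2$, so Theorem \ref{spectral} applies with girth $\max\{g,3\}$. In the case $\mu\le\Delta/(192(\log\Delta+2))$ singled out there, we get $h(H)\ge 3(\log\Delta+2)-\frac{65}{64}$ instead of $0.99(\log\Delta+2)$.
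\end{remark}

\subsection{Idea of the proof.}
The proof in \cite{BFK}, which builds on work of Kun \cite{K}, samples a random directed subgraph. It has a bad event for each short cycle and for each set that is connected in $G$. The connected sets are counted by depth first search, which is the source of the term $\log\Delta$. The Lov\'asz Local Lemma \cite{EL} is then applied, with separate weights and product estimates for the two kinds of events. The reduction to connected sets goes back to Frieze and Molloy \cite{FM} and to Bilu and Linial \cite{BL}.

We also choose $H$ at random, by keeping each edge with probability $p$. Our starting point is that \eqref{goal} only has to be checked for sets that are connected \emph{in $H$}, and these need not be counted. The probability that a set $S\ni v$ is connected in $H$ and violates \eqref{goal} is smaller, by a factor $2^{|S|}$, than the probability that $S$ is the cluster of $v$ in percolation with parameter $p/3$. The cluster probabilities add up to $1$. Given this estimate, the proof ends by considering a set $U$ that maximizes $2^{|U|}$ times the probability that nothing goes wrong inside $U$.

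The tools have a history. Summing cluster probabilities is the classical way to bound the number of lattice animals, see Kesten \cite[Chapter 5]{Ke}. The last step is an argument of local lemma type. It amounts to a very special case of Bernshteyn's Local Cut Lemma \cite[Theorem 3.1]{Be} and is close to the counting arguments of Rosenfeld \cite{R} and of Wanless and Wood \cite{WW}; we prove what we need in one paragraph. Directed edges are avoided by using Harris's inequality in place of independence, an idea familiar from the lopsided local lemma \cite{ES,M}.

\subsection{Examples.}
Suppose that $\lambda_2\ge0.99\Delta$ and $n\ge10^6$. Theorem \ref{spectral} with $\mu=\Delta/100$ gives a spanning subgraph $H$ of girth at least $\lfloor\log n/\log100\rfloor$ with $h(H)\ge\frac{99}{64}-1>\frac12$. Balls in $H$ grow by a factor of at least $1+\frac1{2\Delta}$ at each step until they contain more than half of the vertices, so $H$ has diameter $O(\Delta\log n)$. Thus the conjecture of \cite{BFK} holds once $\lambda_2/\Delta\ge0.99$. The condition in \cite{BFK} requires this ratio to tend to $1$ as $\Delta$ grows.

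The error term in \eqref{goal} is optimal up to a constant factor. Let $G$ run through a family of cubic graphs with $h(G)\ge h_0>0$ and $n\to\infty$. At most $2^k$ cycles of length $k$ pass through any vertex, so we may take $p=1/8$ and $g=n+1$. Then $H$ is a forest. A spanning tree of $G$ containing $H$ has degrees at most $3$, so one of its edges splits it into two parts with at least $(n-1)/3$ vertices each. The smaller part $S$ has $|\partial_H S|\le1$, while $\frac p4|\partial_G S|\ge h_0|S|/32$.

\section{Harris's inequality}

A decreasing and an increasing function of independent bits are negatively correlated \cite{H}. No monotonicity is needed in a bit that one of the two functions ignores. We include the usual proof.

\begin{lemma}\label{harris}
Let $\varphi,\psi$ be real functions of finitely many independent bits, each equal to $1$ with probability $p$. Suppose that $\varphi$ is non-increasing and $\psi$ is non-decreasing in every bit on which they both depend. Then $\EE[\varphi\psi]\le\EE[\varphi]\,\EE[\psi]$.
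\end{lemma}

\begin{proof}
With all bits but one fixed, the covariance of the two functions is $p(1-p)(\varphi(1)-\varphi(0))(\psi(1)-\psi(0))\le0$. So averaging each function over one bit does not decrease $\EE[\varphi\psi]$, and it preserves the hypothesis. After this has been done for every bit, the functions are the constants $\EE[\varphi]$ and $\EE[\psi]$.
\end{proof}

\section{The proof of Theorem \ref{main}}

Form $H$ by keeping each edge of $G$ independently with probability $p$. Call a nonempty set $S\subseteq V(G)$ \emph{thin} if
\[H[S]\text{ is connected}\qquad\text{and}\qquad|\partial_H S|<\frac p4|\partial_G S|-|S|.\]
Call $S$ \emph{bad} if it is thin or is the vertex set of a cycle of $H$ of length less than $g$. A set is \emph{clean} if it has no bad subset.

It is enough to show that $V(G)$ is clean with positive probability. Indeed, in that case $H$ has girth at least $g$. Moreover, if $S$ is any set and $S_1,\dots,S_r$ are the vertex sets of the components of $H[S]$, then
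\[|\partial_H S|=\sum_i|\partial_H S_i|\ge\sum_i\Big(\frac p4|\partial_G S_i|-|S_i|\Big)\ge\frac p4|\partial_G S|-|S|.\]

\medskip\noindent{\bf Claim 1:} For every vertex $v$ we have $\sum_{S\ni v}2^{|S|}\,\PP(S\text{ is bad})<1$.

\begin{proof}
The cycles contribute at most $\sum_{k\ge3}2^k(4p)^{-k}p^k=1/4$.

For the thin sets, form $H'$ by keeping each edge of $H$ independently with probability $1/3$, and let $K$ be the vertex set of the component of $v$ in $H'$. Fix $S\ni v$, and put $s=|S|$, $b=|\partial_G S|$ and $c=\PP(H[S]\text{ is connected})$. We have $K=S$ whenever a spanning tree of $H[S]$ survives in $H'$ and no edge of $\partial_G S$ is in $H'$. The edges inside $S$ are independent of those in $\partial_G S$, so
\begin{equation}\label{cluster}
\PP(K=S)\ge c\,3^{1-s}(1-p/3)^b.
\end{equation}
The same independence and Markov's inequality for $6^{-|\partial_H S|}$, whose mean is $(1-5p/6)^b$, give
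\begin{equation}\label{thin}
\PP(S\text{ is thin})\le c\,6^{pb/4-s}(1-5p/6)^b\le c\,6^{-s}(1-p/3)^b.
\end{equation}
Here we used $1-5p/6\le(1-p/2)(1-p/3)$ and $1-p/2\le e^{-p/2}\le6^{-p/4}$. By \eqref{cluster} and \eqref{thin},
\[\sum_{S\ni v}2^{|S|}\,\PP(S\text{ is thin})\le\frac13\sum_{S\ni v}\PP(K=S)=\frac13,\]
and $1/4+1/3<1$.
\end{proof}

\noindent{\bf Claim 2:} If $S$ and $W$ are disjoint, then
\[\PP(S\text{ is bad and }W\text{ is clean})\le\PP(S\text{ is bad})\,\PP(W\text{ is clean}).\]

\begin{proof}
An edge on which both events depend must join $S$ to $W$. Adding such an edge to $H$ changes neither $H[S]$ nor $H[W]$, and can only enlarge boundaries. So it cannot turn $S$, or a subset of $W$, into a bad set. Now apply Lemma \ref{harris} to the indicators of the two events.
\end{proof}

To finish, choose $U\subseteq V(G)$ maximizing
\[F(U)=2^{|U|}\,\PP(U\text{ is clean}).\]
Then $F(U)\ge F(\emptyset)=1$. Suppose that some vertex $v$ is not in $U$. If $U$ is clean, then either $U\cup\{v\}$ is clean, or there is a bad set $S$ with $v\in S\subseteq U\cup\{v\}$, and $U\setminus S$ is clean. Apply the union bound and Claim 2, and multiply by $2^{|U|+1}$. Since $|U|+1=|S|+|U\setminus S|$, we obtain
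\[2F(U)\le F(U\cup\{v\})+\sum_{v\in S\subseteq U\cup\{v\}}2^{|S|}\,\PP(S\text{ is bad})\,F(U\setminus S).\]
By the choice of $U$ and Claim 1, the right side is less than $2F(U)$, a contradiction. Hence $U=V(G)$, and $V(G)$ is clean with probability at least $2^{-|V(G)|}$. \qed

\section{The proof of Theorem \ref{spectral}}

Following \cite{BFK}, we bound the number of cycles through the matrix $B=\Delta I-\mathcal L$. Its entries are nonnegative integers, at least as large as those of $\mathcal A$, and its rows sum to $\Delta$. In particular, at most $B^k(v,v)$ cycles of length $k$ pass through $v$. The hypothesis on $\lambda_2$ does not control the negative eigenvalues of $B$. We cancel their contribution by adding an odd power.

\begin{lemma}\label{walks}
Under the hypotheses of Theorem \ref{spectral}, $B^k(v,v)\le4\mu^k$ for every vertex $v$ and $2\le k<g$.
\end{lemma}

\begin{proof}
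Let $m\le g$ be the odd element of $\{k,k+1\}$. Then $x^k+x^m\le2$ for all real $x\le1$: this is clear for $|x|\le1$, and for $x<-1$ the sum is at most $0$. The matrix $M=B/\mu$ has an orthonormal eigenbasis $f_1,\dots,f_n$ with $f_1$ constant, and with eigenvalues $x_1=\Delta/\mu\ge1$ and $x_i=(\Delta-\lambda_i)/\mu\le1$ for $i\ge2$. As $M^m(v,v)\ge0$,
\[M^k(v,v)\le(M^k+M^m)(v,v)=\sum_{i=1}^n(x_i^k+x_i^m)f_i(v)^2\le\frac{2x_1^g}{n}+2\le4.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Put $p=1/(8\mu)$. Lemma \ref{walks} gives $1\le B^2(v,v)\le4\mu^2$, so $p\le1/4$. It also shows that for $3\le k<g$ each vertex lies on at most $4\mu^k\le(2\mu)^k=(4p)^{-k}$ cycles of length $k$. Let $H$ be the subgraph given by Theorem \ref{main}. Evaluating the quadratic form of $\mathcal L$ at $\mathbf 1_S-\frac{|S|}{n}\mathbf 1$ yields the standard bound $|\partial_G S|\ge\lambda_2|S|(1-|S|/n)$, so $h(G)\ge\lambda_2/2$. Therefore
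\[h(H)\ge\frac p4h(G)-1\ge\frac{\lambda_2}{64\mu}-1.\qedhere\]
\end{proof}

\section{Future directions}

Inequality \eqref{goal} gives no lower bound on $h(H)$ when $h(G)\le4/p$, so our argument does not reach the conjecture of \cite{BFK} for weak expanders. We have not optimized the constant $0.99$. A natural intermediate problem is to replace it by an arbitrary positive constant when $\Delta$ is large.

The question in \cite{BFK} of finding $H$ by an efficient deterministic algorithm is also left open here, since we only show that a random subgraph succeeds with probability at least $2^{-|V(G)|}$. Without a girth condition, Bansal, Svensson and Trevisan \cite{BST} construct sparsifiers with additive error in polynomial time. It would be useful to know whether their algorithms can be made to avoid short cycles.

\end{document}
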